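\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Equivariant wave maps without concentration compactness]
{Large energy equivariant wave maps without concentration compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of C\^ote, Kenig, Lawrie and Schlag on
$1$-equivariant wave maps $\R^{1+2}\to\Sp^2$. The first says that degree zero
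maps scatter below the sharp threshold $2\E(Q)$, where $Q$ is the ground state
harmonic map. The second says that a degree one map which blows up with energy
below $3\E(Q)$ is asymptotically the sum of a shrinking copy of $Q$ and a fixed
map.

Both follow from the quantization of the energy that stays inside the light
cone. We obtain this from one corrected virial identity and one integration by
parts for the pendulum equation. The proof uses no profile decomposition,
induction on the energy, bubbling theorem or exterior energy estimate.
\end{abstract}

\maketitle

\section{Introduction}

A wave map $U:\R^{1+2}\to\Sp^2$ is a formal critical point of the action
\[
\frac12\int_{\R^{1+2}}\big(|\nabla U|^2-|\p_tU|^2\big).
\]
Its energy is conserved and is unchanged by dilations of space-time, so the
problem is energy critical.

\subsection{Equivariant wave maps}
We consider maps of the form
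$U=(\sin\psi\cos\omega,\sin\psi\sin\omega,\cos\psi)$, where $(r,\omega)$ are
polar coordinates and $\psi=\psi(t,r)$. The equation becomes
\begin{equation}\label{cp}
\psi_{tt}-\psi_{rr}-\frac1r\psi_r+\frac{f(\psi)}{r^2}=0,
\qquad f(\psi):=\sin\psi\cos\psi,
\end{equation}
and the energy of $\vec\psi=(\psi,\psi_t)$ is
\[
\E(\vec\psi)=\int_0^\infty\Big(\psi_t^2+\psi_r^2+\frac{\sin^2\psi}{r^2}\Big)\,r\,dr .
\]
Let $\HH_n$ be the set of finite energy pairs $(\psi_0,\psi_1)$ with
$\psi_0(0)=0$ and $\psi_0(\infty)=n\pi$. We call $n$ the degree. Distances in
$\HH_n$ are measured in the norm
\[
\|(\psi_0,\psi_1)\|_{H\times L^2}^2=\|\psi_0\|_H^2+\|\psi_1\|_{L^2}^2
=\int_0^\infty\Big((\p_r\psi_0)^2+\frac{\psi_0^2}{r^2}+\psi_1^2\Big)\,r\,dr ,
\]
which is preserved by the linearized equation
\begin{equation}\label{lin}
\fy_{tt}-\fy_{rr}-\frac1r\fy_r+\frac{\fy}{r^2}=0 .
\end{equation}
The energy is minimized in $\HH_1$ by the harmonic map $Q(r)=2\arctan r$ and its
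dilates $Q_\la=Q(\cdot/\la)$, and $\E(Q):=\E(Q,0)=4$. Struwe \cite{St} showed
that a copy of $\pm Q$ bubbles off at any singularity. Singular solutions were
constructed by Krieger, Schlag and Tataru \cite{KST} and by Rapha\"el and
Rodnianski \cite{RR}.

Our purpose is to give an elementary proof of the following two results of
C\^ote, Kenig, Lawrie and Schlag \cite[Theorems 1.1 and 1.3]{CKLS1}. We do not
assume that the data are smooth.

\subsection{Global existence and scattering in degree zero}

\begin{thm}[Scattering in $\HH_0$ below $2\E(Q)$]\label{main}
Let $\vec\psi(0)\in\HH_0$ and $\E(\vec\psi(0))<2\E(Q)$. Then the solution of
\eqref{cp} is global, $\vec\psi\in C(\R;\HH_0)$, and there are solutions
$\vec\fy_\pm\in C(\R;H\times L^2)$ of \eqref{lin} such that
\[
\|\vec\psi(t)-\vec\fy_\pm(t)\|_{H\times L^2}\to0\quad\text{as } t\to\pm\infty .
\]
The energy of $\vec\psi(t)$ on any compact set tends to zero. The threshold is
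sharp: for each $\de>0$, some solution in $\HH_0$ of energy at most $2\E(Q)+\de$
blows up in finite time.
\end{thm}

C\^ote, Kenig and Merle \cite{CKM} proved scattering for energies up to slightly
more than $\E(Q)$. The proof of the full statement in \cite{CKLS1} follows the
method of Kenig and Merle \cite{KM}: a minimal counterexample is extracted with
the Bahouri--G\'erard decomposition \cite{BG}, and is then excluded by a
rigidity theorem. The scattering statement can also be derived from the general
theory of Sterbenz and Tataru \cite{ST1,ST2}; see also \cite{LO}.

\subsection{Classification of blow-up in degree one}

\begin{thm}[Blow-up in $\HH_1$ below $3\E(Q)$]\label{bu}
Let $\vec\psi(t)\in\HH_1$, $0\le t<1$, be a solution of \eqref{cp} which blows
up at $t=1$, with $\E(\vec\psi)=\E(Q)+\eta<3\E(Q)$. Then there are
$\vec\fy\in\HH_0$ with $\E(\vec\fy)=\eta$ and a continuous function
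$\la:[0,1)\to(0,\infty)$ with $\la(t)=o(1-t)$ such that
\[
\|\vec\psi(t)-\vec\fy-(Q_{\la(t)},0)\|_{H\times L^2}\to0\quad\text{as } t\to1 .
\]
\end{thm}

The proof in \cite{CKLS1} combines Theorem~\ref{main}, Struwe's theorem,
nonlinear profile decompositions and the exterior energy estimate of \cite{CKS}.
C\^ote \cite{Co2} obtained a decomposition into bubbles at all energies along a
sequence of times. Jia and Kenig \cite{JK} found that a second virial identity
can replace the exterior energy estimate. Their argument, which is the closest
to ours, still extracts the bubbles and uses profile decompositions. Soliton
resolution in continuous time was later proved in \cite{DKMM,JL}.

\subsection{Remarks on the proofs of the main results}
Both theorems are reduced to Proposition~\ref{quant}. It says that the energy
left inside the light cone tends to $N\E(Q)$, where the integer $N$ has the
parity of the degree of the map inside the cone. This statement is known from
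\cite{Co2,JK}. Our contribution is a direct proof, in which no bubble is ever
extracted.

In the variable $x=\log r$ the static equation is the pendulum equation
$\psi_{xx}=f(\psi)$. We add to the virial multiplier the gradient of the static
energy in $H^1(dx)$. The resulting identity bounds the time averages of both the
kinetic energy and this gradient (Lemma~\ref{vir}). When the gradient is small,
an integration by parts shows that each crossing of the equator accounts for
energy $4+o(1)$, and that nothing is left over (Lemma~\ref{count}). If $N=0$ the
amplitude of $\psi$ tends to zero, and a Morawetz estimate puts the nonlinearity
in $L^1_tL^2$.

\subsubsection{Results used without proof}
\begin{itemize}
\item The local Cauchy theory, stated as Proposition~\ref{cauchy}. Strichartz
estimates enter only through it.
\item For the sharpness statement alone, the existence of blow-up solutions in
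$\HH_1$ with energy arbitrarily close to $\E(Q)$, from \cite{KST,RR}.
\end{itemize}
No result of \cite{CKLS1} is used. In particular, we neither need nor reprove
its rigidity theorem.

\subsubsection{Ideas taken from earlier work}
\begin{itemize}
\item The decay of the energy in the self-similar region, and the virial bound
on the kinetic energy, go back to Christodoulou, Shatah and Tahvildar-Zadeh
\cite{CTZ1,CTZ2,STZ1}. See \cite{CKLS2} for global solutions, and \cite{JK} and
Jendrej's appendix to \cite{CKLS1} for rough ones. Section~\ref{s:self} is a
condensed form of their argument.
\item The use of two multipliers at once is due to Jia and Kenig \cite{JK}.
Their second multiplier is local and does not give a coercive identity. Ours is
adapted from the theory of damped waves, where Haraux and Jendoubi \cite{HJ}
correct the energy by the $H^{-1}$ product of the velocity and the static
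equation. Here the virial identity takes the place of the damping.
\item The multiplier in Lemma~\ref{mor} is that of Morawetz \cite{Mo}; see
\cite{DG} for its use on small equivariant maps. Lemma~\ref{rad} is a known
statement \cite{CKLS1,Co2}, Lemma~\ref{var} is a form of
\cite[Proposition 2.3]{Co1}, and Section~\ref{s:sharp} is a variant of the gluing
in \cite{CKLS1}. We include proofs of all of these.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{s:prelim} contains the preliminaries and Section~\ref{s:quant} the
quantization of the energy. Theorems~\ref{main} and~\ref{bu} are deduced,
independently of each other, in Sections~\ref{s:scat} and~\ref{s:bu}.

\subsection{Notation and conventions}
We write $\E_a^b$ and $\|\cdot\|_{H\times L^2(a,b)}$ for the energy and the norm
restricted to $a<r<b$, and we set $\vec\pi=(\pi,0)$. Functions of $r$ are also
viewed as functions of $x=\log r\in\R$. Then $H=H^1(\R,dx)$ and
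$\E(\phi,0)=\int(\phi_x^2+\sin^2\phi)\,dx$. The norm $\|\cdot\|_2$ always refers
to $dx$, and $\|\cdot\|_{L^2}$ to $r\,dr$. We fix a smooth function
$0\le\chi\le1$ with $\chi(r)=1$ for $r\le1$ and $\chi(r)=0$ for $r\ge2$.

\section{Preliminaries}\label{s:prelim}

\subsection{Properties of finite energy maps}
Call a pair in $\HH_n$ \emph{regular} if its components extend to smooth odd
functions of $r$ and it equals $n\vec\pi$ for large $r$. Regular pairs are dense
in $\HH_n$. For the following standard facts see \cite{STZ2},
\cite[Chapter 8]{SS} and \cite{CKM}.

\begin{prop}\label{cauchy}
Data in $\HH_n$ generate a unique maximal solution
$\vec\psi\in C(I_{\max};\HH_n)$ of \eqref{cp}, with $I_{\max}$ open. The energy
is conserved, the speed of propagation is at most one, and regular data give
smooth solutions which remain regular. If $\vec\psi_k(0)\to\vec\psi(0)$ in
$\HH_n$ and $I\subset I_{\max}$ is compact, then $\vec\psi_k$ is defined on $I$
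for large $k$ and $\vec\psi_k\to\vec\psi$ in $C(I;\HH_n)$.
\end{prop}

In particular, $\vec\psi(t)$ cannot converge in $\HH_n$ at a finite endpoint of
$I_{\max}$.

We need three elementary estimates. Since the sine is $1$-Lipschitz,
\begin{equation}\label{lip}
\big|\E_a^b(\vec\psi)^{1/2}-\E_a^b(\vec\phi)^{1/2}\big|
\le\|\vec\psi-\vec\phi\|_{H\times L^2(a,b)} .
\end{equation}
Next, let $G(y)=\int_0^y|\sin z|\,dz$, so that $G(k\pi)=2k$. Then
\begin{equation}\label{bog}
2|G(\psi(b))-G(\psi(a))|\le\E_a^b(\vec\psi).
\end{equation}
Thus maps in $\HH_n$ are bounded in terms of their energy. Finally, if
$0\le 2a\le b\le\infty$ and $\E_a^b(\vec\psi)$ is smaller than an absolute
constant, then for some $k\in\Z$
\begin{equation}\label{small}
\sup_{a<r<b}|\psi-k\pi|^2+\|\vec\psi-k\vec\pi\|_{H\times L^2(a,b)}^2
\lesssim\E_a^b(\vec\psi).
\end{equation}
Indeed, the interval has length at least $\log2$ in $x$, so
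$\sup\sin^2\psi\lesssim\E_a^b(\vec\psi)$ by the one-dimensional Sobolev
inequality. Hence $\psi$ stays near one multiple $k\pi$, where
$|\psi-k\pi|\le2|\sin\psi|$.

\subsection{The self-similar region}\label{s:self}
From here to the end of Section~\ref{s:quant}, $\vec\psi(t)\in\HH_n$ is a
solution of arbitrary degree and energy, and we study it as $t\to T_*$ in one of
two cases.
\begin{itemize}
\item \emph{Global case:} $\vec\psi$ is defined on $[0,\infty)$, and $T_*=\infty$.
\item \emph{Blow-up case:} $\vec\psi$ is defined on $(0,1]$ and blows up at $T_*=0$.
\end{itemize}
Any finite time blow-up is brought to the second form by the symmetries of
\eqref{cp}.

Let $u=t-r$ and $v=t+r$, and put $m(u,v):=\E_0^r(\vec\psi(t))$. This is a
continuous function. Suppose first that $\vec\psi$ is regular, and set
\[
p=\psi_r+\psi_t,\qquad q=\psi_r-\psi_t,\qquad s=r^{-1}\sin\psi .
\]
We have $m_r=r(\psi_t^2+\psi_r^2+s^2)$, and \eqref{cp} gives
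$m_t=2r\psi_t\psi_r$. Therefore
\[
\A:=m_v=\frac r2(p^2+s^2),\qquad \B:=-m_u=\frac r2(q^2+s^2).
\]
So \emph{$m$ is nondecreasing in $v$ and nonincreasing in $u$}. By approximation
this holds for all solutions. Using \eqref{cp} again,
\[
4m_{uv}=m_{tt}-m_{rr}=\psi_r^2-\psi_t^2+s^2-4s\psi_r\cos\psi
=(pq+s^2)-2(ps+sq)\cos\psi .
\]
Each of the last two brackets is at most $(p^2+s^2)^{1/2}(q^2+s^2)^{1/2}$ in
absolute value, whence
\begin{equation}\label{null}
|m_{uv}|\le\frac{3\sqrt{\A\B}}{v-u}.
\end{equation}

\begin{lem}\label{rect}
Let $0<\theta<1$, $0\le u_0\le u_1\le\theta v_0$ and $0<v_0\le v_1$. Suppose that
$\vec\psi$ is defined on the rectangle $[u_0,u_1]\times[v_0,v_1]$, and write
$m_{ij}=m(u_i,v_j)$. Then
\begin{equation}\label{corners}
0\le m_{01}-m_{10}\le C_\theta\big[(m_{01}-m_{00})+(m_{01}-m_{11})\big].
\end{equation}
\end{lem}

\begin{proof}
By approximation we may take $\vec\psi$ regular. Let
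$F(u)=m(u,v_1)-m(u,v_0)=\int_{v_0}^{v_1}\A\,dv$. On the rectangle
$v-u\ge(1-\theta)v$, so \eqref{null} gives
\[
|\B_v|\le\frac{v_0}{v^2}\,\B+\frac{C_\theta}{v_0}\,\A .
\]
Since $\int_{v_0}^\infty v_0v^{-2}\,dv=1$, Gronwall's inequality in $v$ yields
\[
F'(u)\le\B(u,v_0)\le C_\theta\big(\B(u,v_1)+v_0^{-1}F(u)\big).
\]
Since $u_1-u_0\le v_0$, Gronwall's inequality in $u$ now yields
$F(u_1)\le C_\theta(F(u_0)+m_{01}-m_{11})$. This implies \eqref{corners}, because
$F(u_1)=m_{11}-m_{10}$ and $F(u_0)=m_{01}-m_{00}$.
\end{proof}

By monotonicity we can define the \emph{interior energy}
\[
\E_*:=\lim_{t\to0}\E_0^t(\vec\psi(t))\ \text{ if }T_*=0,
\qquad
\E_*:=\lim_{A\to\infty}\lim_{t\to\infty}\E_0^{t-A}(\vec\psi(t))\ \text{ if }T_*=\infty .
\]

\begin{prop}\label{self}
There is $\ell\in\Z$ such that for each $0<\alpha\le\frac12$, as $t\to T_*$,
\[
\E_0^{\alpha t}(\vec\psi(t))\to\E_*,\qquad
\psi(t,t/2)\to\ell\pi,\qquad
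\|\vec\psi(t)-\ell\vec\pi\|_{H\times L^2(\alpha t,t/2)}\to0 .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{rect} with $u_1=(1-\alpha)t$ and $v_0=(1+\alpha)t$, so that
$m_{10}=\E_0^{\alpha t}(\vec\psi(t))$.

If $T_*=0$, take $u_0=0$ and fix a small $v_1$. As $t\to0$ we have
$m_{00}\to\E_*$ and $m_{11}\to m_{01}$. If $T_*=\infty$, fix a large $u_0$ and
first let $v_1\to\infty$. As $t\to\infty$ we then have $m_{00}\to m_{01}$ and
$m_{11}\to\E_*$. In both cases $m_{01}$ is independent of $t$, and
\[
\limsup_{t\to T_*}\big|m_{01}-\E_0^{\alpha t}(\vec\psi(t))\big|
\le C_\alpha(m_{01}-\E_*).
\]
As $v_1\to0$ in the first case, and as $u_0\to\infty$ in the second, $m_{01}$
tends to $\E_*$. This proves the first limit. It follows that
$\E_{\alpha t}^{t/2}(\vec\psi(t))\to0$. The other two limits come from
\eqref{small}, applied with $\alpha\le\frac14$. The integer there is eventually
independent of $t$, because $\psi(t,t/2)$ is continuous.
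\end{proof}

\subsection{Properties of blow-up solutions}

\begin{lem}\label{rad}
In the blow-up case $\E_*>0$, and there is a pair $\vec\psi^*$ with
$\psi^*(0)=\ell\pi$, $\psi^*(\infty)=n\pi$ and
$\E(\vec\psi^*)=\E(\vec\psi)-\E_*$ such that
\begin{equation}\label{ext}
\|\vec\psi(t)-\vec\psi^*\|_{H\times L^2(t/2,\infty)}\to0\quad\text{as }t\to0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\de>0$ and $\zeta=1-\chi(2r/\de)$. The function $\zeta(\psi-n\pi)$ solves
\eqref{lin} with right-hand side
\[
\zeta r^{-2}\big(\psi-n\pi-f(\psi)\big)-2\zeta_r\psi_r
-(\zeta_{rr}+r^{-1}\zeta_r)(\psi-n\pi),
\]
which is bounded in $L^2$ uniformly in $t$. By Duhamel's formula, $\vec\psi(t)$
converges in $H\times L^2(\de,\infty)$ as $t\to0$, for every $\de$. This defines
$\vec\psi^*$, and $\psi^*(\infty)=n\pi$. We have
\[
\E_{t+\de}^\infty(\vec\psi(t))\le\lim_{\tau\to0}\E_\de^\infty(\vec\psi(\tau))
=\E_\de^\infty(\vec\psi^*)\le\E(\vec\psi)-\E_* ,
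\]
where the first inequality is the monotonicity of $m$ in $v$. Letting $\de\to0$
and then $t\to0$ gives $\E(\vec\psi^*)=\E(\vec\psi)-\E_*$.

Consequently $\E_{t/2}^\de(\vec\psi(t))\to\E_0^\de(\vec\psi^*)$. For small $\de$,
\eqref{small} and Proposition~\ref{self} give
\[
\limsup_{t\to0}\|\vec\psi(t)-\ell\vec\pi\|^2_{H\times L^2(t/2,\de)}
\lesssim\E_0^\de(\vec\psi^*).
\]
The same bound follows for $\vec\psi^*-\ell\vec\pi$ on $(0,\de)$. Thus
$\psi^*(0)=\ell\pi$, and we get \eqref{ext} by letting $\de\to0$.

If $\E_*=0$, then \eqref{small} on $(0,t/2)$ shows that $\ell=0$ and
$\|\vec\psi(t)\|_{H\times L^2(0,t/2)}\to0$. Then $\vec\psi(t)\to\vec\psi^*$ in
$\HH_n$, which is impossible at a blow-up time.
\end{proof}

\section{Quantization of the interior energy}\label{s:quant}

\begin{prop}\label{quant}
In both cases $\E_*=4N$, where $N\ge0$ is an integer and $N\equiv\ell\pmod 2$.
\end{prop}

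We work in the variable $x=\log r$, in which \eqref{cp} reads
$r^2\psi_{tt}-\psi_{xx}+f(\psi)=0$. Let $K(x)=\frac14e^{-2|x|}$ be the kernel of
$(4-\p_x^2)^{-1}$. For a function $\phi$ with $\E(\phi,0)<\infty$ we define
\begin{equation}\label{grad}
\Phi=\Phi[\phi]:=(4-\p_x^2)^{-1}\big(f(\phi)-\phi_{xx}\big)
=\phi-K*\big(4\phi-f(\phi)\big).
\end{equation}
This is the gradient of $\frac12\E(\cdot,0)$ for an equivalent inner product on
$H$. The constant $4$ is chosen so that $e^xK$ is integrable. Since
$f(\phi)-\phi_{xx}\in H^{-1}(\R)$, we have $\Phi\in H$ and
\begin{equation}\label{pair}
\int\big(\phi_x\Phi_x+f(\phi)\Phi\big)\,dx=\|\Phi_x\|_2^2+4\|\Phi\|_2^2\ge\|\Phi\|_H^2 .
\end{equation}
Hence $\|\Phi\|_H^2\le\E(\phi,0)$. In the same way
$\|\Phi[\phi]-\Phi[\tilde\phi]\|_H\le\|\phi-\tilde\phi\|_H$.

\subsection{A corrected virial identity}

\begin{lem}\label{vir}
Let $\vec\psi(t)\in\HH_n$ be a solution on a compact interval $I$. Given $R>0$ and
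$\ell\in\Z$, set $\phi=\ell\pi+\chi(r/R)(\psi-\ell\pi)$. Then
\[
\int_I\Big(\|r\phi_t\|_2^2+\|\Phi[\phi]\|_H^2\Big)\,dt
\lesssim R+\int_I\|\psi(t)-\ell\pi\|_{H(R,2R)}\,dt ,
\]
with a constant depending only on $\ell$ and an upper bound for $\E(\vec\psi)$.
\end{lem}

\begin{proof}
Both sides are continuous in $\vec\psi\in C(I;\HH_n)$, so we may take $\vec\psi$
regular. As $\psi$ is bounded, $\E(\vec\phi(t))\lesssim1$. Writing $\chi$ for
$\chi(r/R)$, we have
\[
r^2\phi_{tt}-\phi_{xx}+f(\phi)=g:=f(\phi)-\chi f(\psi)-2\chi_x\psi_x-\chi_{xx}(\psi-\ell\pi).
\]
The function $g$ is supported in $R\le r\le2R$, and
$\|g\|_2\lesssim\|\psi-\ell\pi\|_{H(R,2R)}$. Consider
\[
M(t):=\int r^2\phi_t\,(4\phi_x+\Phi)\,dx .
\]
Since $\phi_t=0$ for $r\ge2R$, we have $|M|\lesssim R$. Its derivative is
\[
M'=\int\big(\phi_{xx}-f(\phi)+g\big)(4\phi_x+\Phi)\,dx
+\int r^2\phi_t\,(4\phi_{tx}+\Phi_t)\,dx .
\]
The term $(\phi_{xx}-f(\phi))\phi_x=\frac12(\phi_x^2-\sin^2\phi)_x$ integrates to
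zero. Since $r=e^x$, we have $\int r^2\phi_t\phi_{tx}\,dx=-\|r\phi_t\|_2^2$.
Differentiating \eqref{grad} gives
\[
r\Phi_t=r\phi_t-(e^xK)*\big((4-\cos2\phi)\,r\phi_t\big).
\]
As $\int e^xK\,dx=\frac13$, Young's inequality shows that
$\|r\Phi_t\|_2\le(1+\frac53)\|r\phi_t\|_2\le3\|r\phi_t\|_2$. Together with
\eqref{pair}, these facts yield
\[
M'\le-\|\Phi\|_H^2-\|r\phi_t\|_2^2+C\|g\|_2 .
\]
Now integrate over $I$.
\end{proof}

\subsection{Counting the crossings of the equator}

\begin{lem}\label{count}
Let $(\phi_k,0)\in\HH_\ell$ satisfy $\E(\phi_k,0)\to E<\infty$ and
$\|\Phi[\phi_k]\|_H\to0$. Then $E=4N$ for an integer $N\equiv\ell\pmod2$.
\end{lem}

\begin{proof}
We drop the index $k$ and write $'$ for $\p_x$. Let $w=\phi-\Phi$. It has the
same limits at $x=\pm\infty$ as $\phi$, and $\E(w,0)\to E$ by \eqref{lip}. By
\eqref{grad}, $w\in C^2$ and $w''=f(\phi)-4\Phi$. Therefore
\[
w''=f(w)+\rho,\qquad\|\rho\|_2\le5\|\Phi\|_2\to0 .
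\]
The function $D=(w')^2-\sin^2w$ is integrable and $D'=2w'\rho$, so
\[
\sup|D|\le2\|w'\|_2\|\rho\|_2\to0 .
\]
In particular $w'$ is bounded, and $|w'|=1+o(1)$ uniformly on the zero set of
$\cos w$. For large $k$ these zeros are thus simple. They lie in a compact set,
so there are finitely many, say $x_1,\dots,x_N$. Since $\cos w$ goes from $1$ to
$(-1)^\ell$, we have $N\equiv\ell\pmod2$.

Let $h$ be the $\pi$-periodic function with $h(y)=2\tan(y/2)$ for $|y|<\pi/2$. At
each zero of the cosine it jumps from $2$ to $-2$. Elsewhere
\[
|h|\le2|\sin y|,\qquad \frac{dh}{dy}=1+\frac{h^2}{4},\qquad
hf=\Big(1-\frac{h^2}{4}\Big)\sin^2y .
\]
Hence, away from the points $x_j$,
\[
\big(h(w)w'\big)'=(w')^2+\sin^2w+\frac14h(w)^2D+h(w)\rho .
\]
The last two terms tend to zero in $L^1(dx)$, since $\|h(w)\|_2^2\le4\E(w,0)$.
The function $h(w)w'$ vanishes at $\pm\infty$. Its jump at $x_j$ is
$-4|w'(x_j)|$, whatever the sign of $w'(x_j)$. Integration gives
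\[
\E(w,0)+o(1)=4\sum_{j=1}^N|w'(x_j)|=4N\,(1+o(1)).
\]
So the integers $N=N_k$ converge to $E/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quant}]
For $k\ge4$ let $I_k=[T_k,2T_k]$ and $R_k=T_k/k$. For $t\in I_k$ we have
$t/(2k)\le R_k$ and $2R_k\le t/2$. By Proposition~\ref{self} we can therefore
choose $T_k\to T_*$ so that
\begin{equation}\label{neck}
\sup_{t\in I_k}\|\vec\psi(t)-\ell\vec\pi\|_{H\times L^2(R_k,t/2)}\le\frac1k .
\end{equation}
Apply Lemma~\ref{vir} with $I=I_k$ and $R=R_k$, and divide by $T_k$. We find a
time $t_k\in I_k$ at which the truncated map $\vec\phi_k=(\phi_k,\dot\phi_k)\in\HH_\ell$
satisfies
\[
\|r\dot\phi_k\|_2^2+\|\Phi[\phi_k]\|_H^2\lesssim\frac1k .
\]
The first term is the kinetic energy of $\vec\phi_k$. Using \eqref{neck} and
Proposition~\ref{self} once more, we get
\[
\E(\phi_k,0)=\E(\vec\phi_k)+o(1)=\E_0^{t_k/2}(\vec\psi(t_k))+o(1)\to\E_* .
\]
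Lemma~\ref{count} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:scat}

We first bound the nonlinearity when the amplitude is small. The energy need not
be small.

\begin{lem}\label{mor}
Let $\vec\psi(t)\in\HH_0$ be a solution with $|\psi|\le\frac12$ on a time interval
$I$. Then
\[
\int_I\|r^{-2}\psi^3\|_{L^2}\,dt\lesssim\E(\vec\psi)^{3/2}
\]
with an absolute constant.
\end{lem}

\begin{proof}
By Proposition~\ref{cauchy}, the embedding $H\subset L^\infty$ and Fatou's lemma,
it suffices to treat regular solutions with $|\psi|\le1$ on a compact interval.
Let
\[
J(t)=\int_0^\infty\psi_t\Big(r\psi_r+\frac\psi2\Big)\,dr,\qquad
Y(t)=\int_0^\infty\frac{\psi^2}{r^2}\,dr .
\]
For $|\psi|\le1$ we have $\sin^2\psi\ge\frac7{10}\psi^2$ and $\psi f(\psi)\ge0$. In
particular $|J|\lesssim\E(\vec\psi)$. We differentiate $J$, use \eqref{cp} and
integrate by parts. The terms in $\psi_t^2$ and $\psi_r^2$ cancel, and there are
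no boundary terms because $\psi=O(r)$. What remains is
\[
J'=-\int_0^\infty\Big(\frac{\sin^2\psi+\psi f(\psi)}2-\frac{\psi^2}4\Big)\frac{dr}{r^2}
\le-\frac{Y}{10}.
\]
Thus $\int_IY\,dt\lesssim\E(\vec\psi)$.

Now let $X=\|r^{-2}\psi^3\|_{L^2}$, so that $X^2=\int_0^\infty\psi^6r^{-3}\,dr<\infty$.
Since $\p_r(\psi^4/r)\le4|\psi^3\psi_r|/r$, the Cauchy--Schwarz inequality gives
$\sup_r\psi^4/r\le4X\|\psi_r\|_{L^2}$. Hence
\[
X^2\le Y\sup_r\frac{\psi^4}{r}\le4XY\,\E(\vec\psi)^{1/2}.
\]
So $X\le4Y\E(\vec\psi)^{1/2}$, and we integrate in time.
\end{proof}

\subsection{Global existence and scattering}
Let $\vec\psi(0)\in\HH_0$ have energy less than $8$. By time reversal it suffices
to study the forward evolution, which we put in one of the two forms of
Section~\ref{s:self}. Adding \eqref{bog} on $(0,r)$ and on $(r,\infty)$ gives
$4|G(\psi(t,r))|\le\E(\vec\psi)$. Since $\psi(t,t/2)\to\ell\pi$, it follows that
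$8|\ell|\le\E(\vec\psi)<8$, so $\ell=0$. By Proposition~\ref{quant}, $\E_*$ is a
multiple of $8$. As $\E_*\le\E(\vec\psi)<8$, we conclude that
\[
\E_*=0 .
\]
By Lemma~\ref{rad} the solution is global. By Proposition~\ref{self} its energy on
compact sets tends to zero.

Next we show that $\|\psi(t)\|_{L^\infty}\to0$. Let $\e>0$. Since $\E_*=0$ and $m$
is nondecreasing in $v$, there is $A>0$ such that for all $t>A$
\[
\E_0^{t-A}(\vec\psi(t))\le\e,\qquad
\E_{t+A}^\infty(\vec\psi(t))\le\E_A^\infty(\vec\psi(0))\le\e .
\]
We use \eqref{bog} on these two regions and $|G'|\le1$ between them:
\[
\sup_r|G(\psi(t,r))|\le\e+\int_{t-A}^{t+A}|\psi_r|\,dr
\le\e+\Big(\E(\vec\psi)\log\frac{t+A}{t-A}\Big)^{1/2}.
\]
The right-hand side tends to $\e$ as $t\to\infty$, and $\e$ is arbitrary.

Thus Lemma~\ref{mor} applies on some interval $[t_0,\infty)$. The function $\psi$
solves \eqref{lin} with right-hand side $r^{-2}(\psi-f(\psi))$. This is bounded by
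$r^{-2}|\psi|^3$, so it belongs to $L^1([t_0,\infty);L^2)$. Let $S(t)$ be the
unitary group on $H\times L^2$ defined by \eqref{lin}. By Duhamel's formula
$S(-t)\vec\psi(t)$ converges as $t\to\infty$, which is the scattering statement.

\subsection{Sharpness of the threshold}\label{s:sharp}
Let $\de>0$. By \cite{KST} or \cite{RR} there is a solution $\vec\psi(t)\in\HH_1$
on $[0,1)$, of energy less than $4+\de$, which blows up at $t=1$. For large $L$
consider the data
\[
\vec\psi^L(0)=\vec\psi(0)-\big((1-\chi)Q_L,0\big)\in\HH_0 .
\]
As $L\to\infty$ they differ by $o(1)$ in $H\times L^2$ from $\vec\psi(0)$ on
$(0,\sqrt L)$, and from $(\pi-Q_L,0)$ on $(\sqrt L,\infty)$. By \eqref{lip} their
energy tends to $\E(\vec\psi)+4<8+\de$.

Suppose that $\vec\psi^L$ existed on $[0,1]$. By finite speed of propagation it
would agree with $\vec\psi$ for $r<1-t$. Then $\E_0^{1-t}(\vec\psi(t))\to0$ as
$t\to1$, contrary to Lemma~\ref{rad}. So $\vec\psi^L$ blows up, and
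Theorem~\ref{main} is proved. \qed

\section{Universality of the blow-up profile below $3\E(Q)$}\label{s:bu}

We need the variational characterization of $Q$, with a continuous choice of
scale.

\begin{lem}\label{var}
There is a continuous function $\Lambda:\HH_1\to(0,\infty)$ with the following
property. If $\vec a_k\in\HH_1$ and $\E(\vec a_k)\to4$, then
$\vec a_k-(Q_{\Lambda(\vec a_k)},0)\to0$ in $H\times L^2$.
\end{lem}

\begin{proof}
For $\vec a=(a,\dot a)\in\HH_1$, the integral $\int\tanh(x-\log\la)\sin^2a\,dx$ is
continuous in $(a,\la)$, strictly decreasing in $\la$, and changes sign. Let
$\Lambda(\vec a)$ be its zero. Then $\Lambda$ is continuous and commutes with
scaling. Also $\Lambda(Q,0)=1$, because $\sin Q=1/\cosh x$.

After rescaling we may assume that $a_k=\pi/2$ at $x=0$. Completing the square,
\[
\|r\dot a_k\|_2^2+\|\p_xa_k-\sin a_k\|_2^2=\E(\vec a_k)-4\to0 .
\]
Since $Q_x=\sin Q$ and $Q=\pi/2$ at $x=0$, Gronwall's inequality shows that
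$a_k\to Q$ uniformly on each interval $|x|\le L$. The convergence then also holds
in $H^1(-L,L)$. So the energy of $a_k$ in $|x|\ge L$ tends to that of $Q$, which is
small for large $L$. Applying \eqref{small} to the two tails, we get
$\|a_k-Q\|_H\to0$. Hence $\Lambda(\vec a_k)\to1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bu}]
Replace $t$ by $1-t$, so that we are in the blow-up case of Section~\ref{s:self}.
By Proposition~\ref{quant}, Lemma~\ref{rad} and \eqref{bog}, we have $N\ge1$,
$N\equiv\ell\pmod2$ and
\[
12>\E(\vec\psi)=4N+\E(\vec\psi^*)\ge4\big(N+|\ell-1|\big).
\]
The integer $N+|\ell-1|$ is odd and less than $3$. Therefore $N=\ell=1$. It follows
that $\vec\fy:=\vec\psi^*-\vec\pi$ belongs to $\HH_0$ and has energy $\eta$.

Set $\vec a(t)=\vec\psi(t)-\vec\fy\in\HH_1$. As $t\to0$,
\[
\|\vec a(t)-\vec\psi(t)\|_{H\times L^2(0,t/2)}\to0,\qquad
\|\vec a(t)-\vec\pi\|_{H\times L^2(t/2,\infty)}\to0 .
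\]
The first limit holds because $\vec\fy\in H\times L^2$, and the second is
\eqref{ext}. By \eqref{lip} and Proposition~\ref{self}, $\E(\vec a(t))\to\E_*=4$.
The function $\la(t):=\Lambda(\vec a(t))$ is continuous on $(0,1]$, and
Lemma~\ref{var} gives
\[
\vec\psi(t)-\vec\fy-(Q_{\la(t)},0)\to0\quad\text{in }H\times L^2 .
\]
Comparing this with the second limit above, we find that
$\|Q_{\la(t)}-\pi\|_{H(t/2,\infty)}\to0$. This forces $\la(t)/t\to0$. Returning to
the original time variable only changes the sign of the second component of
$\vec\fy$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} Bahouri, H., G\'erard, P. \emph{High frequency approximation of
solutions to critical nonlinear wave equations}. Amer. J. Math. 121 (1999),
131--175.

\bibitem{CTZ1} Christodoulou, D., Tahvildar-Zadeh, A. S. \emph{On the regularity
of spherically symmetric wave maps}. Comm. Pure Appl. Math. 46 (1993), 1041--1091.

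\bibitem{CTZ2} Christodoulou, D., Tahvildar-Zadeh, A. S. \emph{On the asymptotic
behavior of spherically symmetric wave maps}. Duke Math. J. 71 (1993), 31--69.

\bibitem{Co1} C\^ote, R. \emph{Instability of nonconstant harmonic maps for the
$(1+2)$-dimensional equivariant wave map system}. Int. Math. Res. Not. 2005,
no.~57, 3525--3549.

\bibitem{Co2} C\^ote, R. \emph{On the soliton resolution for equivariant wave maps
to the sphere}. Comm. Pure Appl. Math. 68 (2015), 1946--2004. arXiv:1305.5325.

\bibitem{CKLS1} C\^ote, R., Kenig, C., Lawrie, A., Schlag, W. \emph{Characterization
of large energy solutions of the equivariant wave map problem: I}. Amer. J. Math.
137 (2015), 139--207. The appendix by J. Jendrej is in the arXiv version.

\bibitem{CKLS2} C\^ote, R., Kenig, C., Lawrie, A., Schlag, W. \emph{Characterization
of large energy solutions of the equivariant wave map problem: II}. Amer. J. Math.
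137 (2015), 209--250.

\bibitem{CKM} C\^ote, R., Kenig, C., Merle, F. \emph{Scattering below critical
energy for the radial 4D Yang--Mills equation and for the 2D corotational wave map
system}. Comm. Math. Phys. 284 (2008), 203--225.

\bibitem{CKS} C\^ote, R., Kenig, C., Schlag, W. \emph{Energy partition for the
linear radial wave equation}. Math. Ann. 358 (2014), 573--607.

\bibitem{DG} Dodson, B., Gudapati, N. \emph{On scattering for small data of $2+1$
dimensional equivariant Einstein-wave map system}. arXiv:1511.09371.

\bibitem{DKMM} Duyckaerts, T., Kenig, C., Martel, Y., Merle, F. \emph{Soliton
resolution for critical co-rotational wave maps and radial cubic wave equation}.
Comm. Math. Phys. 391 (2022), 779--871.

\bibitem{HJ} Haraux, A., Jendoubi, M. A. \emph{Convergence of bounded weak solutions
of the wave equation with dissipation and analytic nonlinearity}. Calc. Var.
Partial Differential Equations 9 (1999), 95--124.

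\bibitem{JL} Jendrej, J., Lawrie, A. \emph{Soliton resolution for energy-critical
wave maps in the equivariant case}. J. Amer. Math. Soc. 38 (2025).
arXiv:2106.10738.

\bibitem{JK} Jia, H., Kenig, C. \emph{Asymptotic decomposition for semilinear wave
and equivariant wave map equations}. Amer. J. Math. 139 (2017), 1521--1603.
arXiv:1503.06715.

\bibitem{KM} Kenig, C., Merle, F. \emph{Global well-posedness, scattering and
blow-up for the energy-critical focusing non-linear wave equation}. Acta Math. 201
(2008), 147--212.

\bibitem{KST} Krieger, J., Schlag, W., Tataru, D. \emph{Renormalization and blow up
for charge one equivariant critical wave maps}. Invent. Math. 171 (2008), 543--615.

\bibitem{LO} Lawrie, A., Oh, S.-J. \emph{A refined threshold theorem for
$(1+2)$-dimensional wave maps into surfaces}. Comm. Math. Phys. 342 (2016),
989--999.

\bibitem{Mo} Morawetz, C. S. \emph{Time decay for the nonlinear Klein--Gordon
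equation}. Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{RR} Rapha\"el, P., Rodnianski, I. \emph{Stable blow up dynamics for the
critical co-rotational wave maps and equivariant Yang--Mills problems}. Publ. Math.
Inst. Hautes \'Etudes Sci. 115 (2012), 1--122.

\bibitem{SS} Shatah, J., Struwe, M. \emph{Geometric wave equations}. Courant Lecture
Notes in Mathematics 2, 1998.

\bibitem{STZ1} Shatah, J., Tahvildar-Zadeh, A. S. \emph{Regularity of harmonic maps
from the Minkowski space into rotationally symmetric manifolds}. Comm. Pure Appl.
Math. 45 (1992), 947--971.

\bibitem{STZ2} Shatah, J., Tahvildar-Zadeh, A. S. \emph{On the Cauchy problem for
equivariant wave maps}. Comm. Pure Appl. Math. 47 (1994), 719--754.

\bibitem{ST1} Sterbenz, J., Tataru, D. \emph{Energy dispersed large data wave maps
in $2+1$ dimensions}. Comm. Math. Phys. 298 (2010), 139--230.

\bibitem{ST2} Sterbenz, J., Tataru, D. \emph{Regularity of wave-maps in dimension
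$2+1$}. Comm. Math. Phys. 298 (2010), 231--264.

\bibitem{St} Struwe, M. \emph{Equivariant wave maps in two space dimensions}. Comm.
Pure Appl. Math. 56 (2003), 815--823.

\end{thebibliography}

\end{document}
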